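\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\renewenvironment{proof}{\smallskip \noindent \textbf{Proof.}}
{\hfill $\square$ \medskip}

\begin{document}

\title{On the speed of the diminishing polygon process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $K=K_0$ be a regular $k$-gon centered at the origin, and let $K_{n+1}$ be the
intersection of $K_n$ with the translate of $K$ centered at a uniform random point of $K_n$.
Kevei and V\'igh proved that for odd $k\geq 5$ the maximal height of $K_n$ approaches the
inradius of $K$ at speed $n^{-1/2}$. We give a short and elementary proof of this theorem,
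with explicit bounds for every $n$. With one further lemma the argument also shows that for
even $k$ the speed is $n^{-1}$, as they conjectured.
\end{abstract}

\section{Introduction}

The diminishing process goes back to a question of B\'alint T\'oth about the unit disc.
Fix a convex body $K\subset\R^d$ with the origin in its interior, and start from $K_0=K$.
Given the first $n$ steps, draw $p_{n+1}$ uniformly from $K_n$ and put
\[
K_{n+1}=K_n\cap(p_{n+1}+K).
\]
The bodies $K_n$ shrink to a random limit, and one would like to know how fast they do so.

Ambrus, Kevei and V\'igh \cite{AKV} answered this for a segment. They compared the excess length
with the minimum of iid random variables, and found an exponential limit law on the scale $n^{-1}$.
Kevei and V\'igh \cite{KV} went on to cubes, simplices and regular polygons. Their main result on
polygons (Theorem 8 in \cite{KV}; we use the numbering of the arXiv version) is the following.
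If $K$ is a regular $k$-gon with circumradius $1$, where $k\geq5$ is odd, and $m_n$ is the maximal
height of $K_n$, then for every $x>0$
\begin{equation}\label{eq:KV}
\begin{split}
0&<\liminf_{n\to\infty}\p\left\{\sqrt n\left(m_n-\cos\frac\pi k\right)>x\right\}\\
&\leq\limsup_{n\to\infty}\p\left\{\sqrt n\left(m_n-\cos\frac\pi k\right)>x\right\}<1 .
\end{split}
\end{equation}
The proof in \cite{KV}, which is the only one we know of, follows the evolution of the whole vector of
heights. It first shows that the regions in which a new point changes $K_n$ eventually become
disjoint. It then bounds the distributions of the jumps, builds auxiliary Markov chains, and
compares them with the heights through stochastic orders on $\R$ and on $\R^k$.

In this note we prove \eqref{eq:KV} without these steps. We fix one level, $\cos(\pi/k)+\eps$, and
ask only when it is crossed. A new point in a cap of $K_n$ of depth $\eps$ brings the corresponding
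height down to this level. Conversely, the maximal height can cross the level only if the new point
lies in a cap of depth $3\eps$. Both facts hold in every state of the process, so it does not matter
whether the caps overlap, or how the heights affect each other. The caps have area of order $\eps^2$,
and the theorem follows by multiplying probabilities.

Three ingredients have their origin in \cite{KV}: the disc of radius $1/10$ inside $K_n$, the
quadratic order of the area near a vertex, and the device of giving each direction its own $n/k$ steps.
We prove everything we use.

Section \ref{sect:caps} contains three geometric lemmas, and in Section \ref{sect:odd} we deduce
\eqref{eq:KV}. This completes the new proof. Section \ref{sect:even} is a supplement, in which we prove
the conjecture of \cite{KV} that the speed is $n^{-1}$ when $k$ is even.

\section{Regular polygons and their caps}\label{sect:caps}

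Let $k\geq5$, and let $K$ be a regular $k$-gon with center $0$ and circumradius $1$. Write
$\rho=\cos(\pi/k)$ for its inradius, and $v_1,\ldots,v_k$ for the inner unit normals of its sides.
(For odd $k$ these point to the vertices, as in \cite{KV}.) With $B$ the closed unit disc,
\[
K=\{x:\langle x,v_i\rangle\geq-\rho,\ i=1,\ldots,k\},\qquad \rho B\subset K\subset B .
\]
Put $p_0=0$ and $\F_n=\sigma(p_0,\ldots,p_n)$. Then $K_n=\bigcap_{j=0}^n(p_j+K)$ is a polygon of
diameter at most $2$, and the inner normals of its sides are among the $v_i$. The \emph{heights} of $K_n$
and their maximum are
\[
m_i(n)=\max_{x,y\in K_n}\langle y-x,v_i\rangle,\qquad m_n=\max_{1\leq i\leq k}m_i(n).
\]
They are nonincreasing in $n$. The $i$th \emph{cap} of depth $\eps>0$ is
\[
C_i(n,\eps)=\{x\in K_n:\langle y-x,v_i\rangle\leq\eps\ \text{ for all } y\in K_n\}.
\]
Area is denoted by $|\cdot|$.

The first statement is Lemma 5 of \cite{KV}, where it is derived from Blaschke's theorem.
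A bounding square does the same job.

\begin{lemma}\label{lemma:disc}
$K_n$ contains a disc of radius $1/10$. In particular, $|K_n|\geq\pi/100$.
\end{lemma}

\begin{proof}
If $j<l$, then $p_l\in p_j+K$, so $\|p_l-p_j\|\leq1$. Hence $p_0,\ldots,p_n$ lie in an axis-parallel unit
square, whose center $z$ is within distance $1/\sqrt2$ of each of them. Since
$1/\sqrt2+1/10<\cos(\pi/5)\leq\rho$, we have $z+B/10\subset p_j+\rho B\subset p_j+K$ for all $j\leq n$.
\end{proof}

\begin{lemma}\label{lemma:area}
Let $0<\eps\leq2$. Then $|C_i(n,\eps)|\geq\eps^2|K_n|/4$. If $k$ is odd, then also
$|C_i(n,\eps)|\leq11k\eps^2|K_n|$.
\end{lemma}

\begin{proof}
Let $a$ maximize $\langle\,\cdot\,,v_i\rangle$ on $K_n$. As $m_i(n)\leq2$, the cap contains the homothetic
copy $a+\frac\eps2(K_n-a)$ of $K_n$. This gives the first inequality.

Let $L$ be the line through $a$ perpendicular to $v_i$. For odd $k$ the vector $v_i$ is none of the outer
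normals $-v_j$, so $L$ contains no side of $K_n$, and $a$ is a vertex. The line $L$ and the two sides at
$a$ are parallel to sides of $K$, so both sides make an angle of at least $\pi/k$ with $L$. Thus the cap
lies in a triangle with apex $a$, height $\eps$ and base $2\eps\cot(\pi/k)$. Its area is therefore at most
$k\eps^2/\pi$. Now apply Lemma \ref{lemma:disc} and $100/\pi^2<11$.
\end{proof}

The next lemma is all that we need to know about the dynamics.

\begin{lemma}\label{lemma:step}
Let $\eps>0$.
\begin{itemize}
\item[(i)] If $p_{n+1}\in C_i(n,\eps)$, then $m_i(n+1)\leq\rho+\eps$.
\item[(ii)] If $m_{n+1}\leq\rho+\eps<m_n$, then $p_{n+1}\in C_i(n,3\eps)$ for some $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $p=p_{n+1}$.

(i) Let $x,y\in K_{n+1}$. Then $\langle y-p,v_i\rangle\leq\eps$ because $y\in K_n$, and
$\langle p-x,v_i\rangle\leq\rho$ because $x\in p+K$. Add the two inequalities.

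(ii) Since $K_{n+1}\neq K_n$, some point of $K_n$ lies outside $p+K$. The segment from $p$ to this point
meets the boundary of $p+K$ at a point $x\in K_{n+1}$, and $\langle p-x,v_i\rangle=\rho$ for some $i$.
Take any $y\in K_n$. The point $z=p+(y-p)/3$ belongs to $K_n$ and satisfies $\|z-p\|\leq2/3<\rho$, so
$z\in K_{n+1}$. Therefore
\[
\rho+\eps\geq m_i(n+1)\geq\langle z-x,v_i\rangle=\rho+\tfrac13\langle y-p,v_i\rangle .
\]
Thus $\langle y-p,v_i\rangle\leq3\eps$ for every $y\in K_n$, as claimed.
\end{proof}

\section{Rapidness for an odd number of vertices}\label{sect:odd}

\begin{theorem}\label{thm:odd}
Let $k\geq5$ be odd. For $n\geq1$ and $0<\eps\leq1/(10k)$,
\begin{equation}\label{eq:finite}
(1-100k^2\eps^2)^n\leq\p\{m_n>\rho+\eps\}\leq
1-\left[1-\left(1-\frac{\eps^2}4\right)^{\lfloor n/k\rfloor}\right]^k .
\end{equation}
Consequently, for every $x>0$,
\[
\begin{split}
\e^{-100k^2x^2}&\leq\liminf_{n\to\infty}\p\{\sqrt n(m_n-\rho)>x\}\\
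&\leq\limsup_{n\to\infty}\p\{\sqrt n(m_n-\rho)>x\}\leq1-\left(1-\e^{-x^2/(4k)}\right)^k ,
\end{split}
\]
and so \eqref{eq:KV} holds.
\end{theorem}

\begin{proof}
\textbf{The lower bound.}
On the event $\{m_n>\rho+\eps\}$, Lemmas \ref{lemma:step} (ii) and \ref{lemma:area} give
\begin{equation}\label{eq:cross}
\p\{m_{n+1}\leq\rho+\eps\mid\F_n\}\leq\sum_{i=1}^k\frac{|C_i(n,3\eps)|}{|K_n|}\leq100k^2\eps^2 .
\end{equation}
Since $m_0=1+\rho>\rho+\eps$, the first inequality in \eqref{eq:finite} follows by induction on $n$.

\smallskip
\textbf{The upper bound.}
By Lemmas \ref{lemma:step} (i) and \ref{lemma:area}, each step results in a polygon whose $i$th height is
at most $\rho+\eps$ with conditional probability at least $\eps^2/4$, whatever the past. Heights never
increase, so for all integers $s,N\geq0$
\begin{equation}\label{eq:block}
\p\{m_i(s+N)\leq\rho+\eps\mid\F_s\}\geq1-(1-\eps^2/4)^N .
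\end{equation}
Take $N=\lfloor n/k\rfloor$, and apply \eqref{eq:block} with $s=(i-1)N$ for $i=1,\ldots,k$ in turn. We get
\[
\begin{split}
\p\{m_n\leq\rho+\eps\}&\geq\p\{m_i(iN)\leq\rho+\eps\ \text{ for } i=1,\ldots,k\}\\
&\geq\left[1-(1-\eps^2/4)^N\right]^k,
\end{split}
\]
which is the second inequality in \eqref{eq:finite}.

Finally, put $\eps=x/\sqrt n$ and let $n\to\infty$.
\end{proof}

{\it Remark.} The proof in \cite{KV} also yields the order of $\E(m_n-\rho)$, and so does this one.
Letting $\eps\downarrow0$ in \eqref{eq:finite} shows that $m_n>\rho$ a.s. For $\eps=1/(20k\sqrt n)$ the lower
bound in \eqref{eq:finite} is at least $3/4$. On the other hand, \eqref{eq:block} holds for all $\eps\leq2$,
and $m_n\leq 2$, so $\p\{m_n>\rho+\eps\}\leq k\e^{-n\eps^2/4}$ for all $\eps>0$. Hence for every $n\geq1$
\[
\frac1{30k\sqrt n}\leq\E(m_n-\rho)\leq k\sqrt{\frac\pi n}.
\]

\section{Rapidness for an even number of vertices}\label{sect:even}

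In this section $k\geq6$ is even; the square is covered by Theorem 3 of \cite{KV}. Now $K=-K$, and the caps
come in opposite pairs. A single cap may still be a triangle. However, once a height is close to $\rho$,
one of the two caps belonging to it rests on a long side. The motivation for this is the classical fact that
a set of diameter $1$ in a normed plane lies in a body of constant width $1$ (see Eggleston \cite{Egg}),
but we argue directly. Put $\eta=\rho\sin^2(\pi/k)$.

\begin{lemma}\label{lemma:even}
If $m_i(n)\leq\rho+\eta$, then $K_n$ has a side of length at least $\eta$ perpendicular to $v_i$.
\end{lemma}

\begin{proof}
By the symmetry of $K$, the relation $p_l-p_j\in K$ holds for all $j$ and $l$. Thus $p_0,\ldots,p_n\in K_n$.
Let $J$ be the set of those $j$ for which $K_n$ has a side with inner normal $v_j$. Such a side lies on the
line $\langle x-p_l,v_j\rangle=-\rho$ for some $l\leq n$. As $p_l\in K_n$, it follows that $m_j(n)\geq\rho$
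for all $j\in J$.

Recall that the face of a Minkowski sum in a given direction is the sum of the faces of the summands in that
direction. Hence the difference body of $K_n$ is
\[
D=K_n-K_n=\{x:|\langle x,v_j\rangle|\leq m_j(n),\ j\in J\},
\]
and the length of its face on the line $\langle x,v_i\rangle=m_i(n)$ is the total length of the sides of $K_n$
perpendicular to $v_i$. Consider a point $x=m_i(n)v_i+u$ of this line, with $u\perp v_i$ and $\|u\|\leq\eta$.
If $v_j=\pm v_i$, then $|\langle x,v_j\rangle|=m_j(n)$. For every other $j\in J$,
\[
|\langle x,v_j\rangle|\leq(\rho+\eta)\cos\frac{2\pi}k+\eta\leq\rho\cos\frac{2\pi}k+2\eta=\rho\leq m_j(n).
\]
So $x\in D$, and the face has length at least $2\eta$. At most two sides of $K_n$ contribute to this length,
and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:even}
Let $k\geq6$ be even. For every $x>0$,
\[
\begin{split}
\e^{-200kx}&\leq\liminf_{n\to\infty}\p\{n(m_n-\rho)>x\}\\
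&\leq\limsup_{n\to\infty}\p\{n(m_n-\rho)>x\}\leq1-\left(1-\e^{-\eta x/(4\pi k)}\right)^k .
\end{split}
\]
\end{theorem}

\begin{proof}
Let $0<\eps\leq1/(200k)$.

\smallskip
\textbf{The lower bound.}
A cap of depth $3\eps$ lies in the intersection of $B$ with a strip of width $3\eps$, so its area is at most
$6\eps$. By Lemma \ref{lemma:disc} the sum in \eqref{eq:cross} is now at most $600k\eps/\pi<200k\eps$. Since
$m_0=2\rho>\rho+\eps$, we obtain
\[
\p\{m_n>\rho+\eps\}\geq(1-200k\eps)^n .
\]

\textbf{The upper bound.}
Suppose that $m_i(n)\leq\rho+\eta$. The vector $-v_i$ is also an inner normal of $K$, and it defines the same
height as $v_i$. By Lemma \ref{lemma:even}, one of the two caps of depth $\eps$ in the directions $\pm v_i$
contains a triangle with base $\eta$ and height $\eps$, unless $m_i(n)<\eps$. In either case
Lemma \ref{lemma:step} (i) and $|K_n|\leq\pi$ imply that
\[
\p\{m_i(n+1)\leq\rho+\eps\mid\F_n\}\geq\frac{\eta\eps}{2\pi}
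\qquad\text{on }\{m_i(n)\leq\rho+\eta\}.
\]
The proof of \eqref{eq:block} did not use the parity of $k$. Applying it with $\eta$ in place of $\eps$ for
$N$ steps, and the last inequality for $N$ further steps, we find
\[
\p\{m_i(s+2N)\leq\rho+\eps\mid\F_s\}\geq
\left[1-\left(1-\frac{\eta^2}4\right)^N\right]\left[1-\left(1-\frac{\eta\eps}{2\pi}\right)^N\right]=:q .
\]
With $N=\lfloor n/(2k)\rfloor$ and $s=2(i-1)N$, $i=1,\ldots,k$, this gives $\p\{m_n\leq\rho+\eps\}\geq q^k$.

Now put $\eps=x/n$ and let $n\to\infty$. Then $q\to1-\e^{-\eta x/(4\pi k)}$, and both bounds follow.
\end{proof}

\section{Concluding remarks}

Lemma \ref{lemma:step} is the same for both parities. The two speeds differ only because the relevant caps have
area of order $\eps^2$ in the odd case and of order $\eps$ in the even case. This agrees with the explanation
proposed in the last section of \cite{KV}.

We have not tried to optimize the constants. Like \eqref{eq:KV}, Theorems \ref{thm:odd} and \ref{thm:even} give
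the order of $m_n-\rho$, and they do not assert that the normalized sequence converges in distribution.

\end{document}
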